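\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\CC{{\mathcal C}}
\def\CF{{\mathcal F}}
\def\CH{{\mathcal H}}
\def\CJ{{\mathcal J}}
\def\CK{{\mathcal K}}
\def\CN{{\mathcal N}}
\def\dd{{\mathrm d}}
\def\ts{\otimes}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{The Dimension of Dynamical Noncommutative Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Sitarz's dynamical $4$-spheres carry a four-dimensional cycle which pairs nontrivially with the instanton projector. We show that this pairing is the index of a spectral triple of dimension five, and that five cannot be lowered unless the deformation parameter is constant. More generally, the fundamental class of any dynamical deformation of a closed spin $d$-manifold has dimension exactly $d+r$, where $r$ is the maximal rank of the differential of the parameter.
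\end{abstract}

\maketitle

\section{Introduction}

Connes and Landi \cite{CoLa} deformed a spin manifold along the action of a torus while keeping its Dirac operator. The resulting spheres, studied in all dimensions in \cite{CoDV}, are spectral triples of the classical dimension. Sitarz \cite{Si}, extending the three-spheres of Matsumoto \cite{Ma}, allowed the parameter of the four-sphere to depend on the central coordinate $t$, so that $ab=\lambda(t)ba$. He showed that the first Chern class of the instanton projector is trivial, constructed a four-dimensional cycle, and found that its pairing with the projector is $-1$.

For constant $\lambda$ this integer is the index of the Dirac operator. For nonconstant $\lambda$ that operator no longer has bounded commutators with the algebra, and one may ask whether another four-dimensional spectral triple can replace it. We prove that none can, and we find the correct dimension for every deformation of this kind. Below, $\mu_1\geq\mu_2\geq\dots$ denote singular values. The other notation is explained in Section 2.

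\begin{theorem}\label{main}
Let $M$ be a closed connected spin manifold of dimension $d\geq2$ with an effective action of $\T^n$. Let $\lambda$ be a dynamical twist whose differential has maximal rank $r$, and put $Q=d+r$.
\begin{enumerate}
\item[(a)] The algebra $C^\infty(M_\lambda)$ carries a $d$-dimensional cycle, and $C(M_\lambda)$ has a fundamental $K$-homology class $[M_\lambda]$. If $\lambda$ has a logarithm, then $K_*(C(M_\lambda))\cong K^*(M)$ and the index map of $[M_\lambda]$ is that of the Dirac operator of $M$.
\item[(b)] The class $[M_\lambda]$ is represented by a spectral triple over $C^\infty(M_\lambda)$ with $\mu_k((D+i)^{-1})=O(k^{-1/Q})$.
\item[(c)] If a $K$-cycle satisfies $\mu_k([F,a])=o(k^{-1/Q})$ for all $a\in C^\infty(M_\lambda)$, then its index map is not a nonzero multiple of that of $[M_\lambda]$. The same holds for a spectral triple with $\mu_k((D+i)^{-1})=o(k^{-1/Q})$.
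\end{enumerate}
\end{theorem}

For spheres this settles the question for all $K$-homology classes (Corollary \ref{spheres}). In particular, on a four-sphere with nonconstant $\lambda$, no Fredholm module with commutators in the Schatten class $\mathcal L^5$ detects the instanton charge.

Deformations with a varying parameter were studied at the $C^*$-level by Echterhoff, Nest and Oyono-Oyono \cite{ENO} and by Hannabuss and Mathai \cite{HM}. The simplest one is the algebra of the discrete Heisenberg group, whose $K$-homology was computed by Hadfield \cite{Ha}. The closest results on summability are upper bounds. Fries, Goffeng and Masters \cite{FGM} construct higher order spectral triples for nilpotent groups and parabolic actions. Deeley, Goffeng and Lorenzo \cite{DGL} represent every $K$-homology class of the crossed product of a finite complex by a finitely generated nilpotent group by a finitely summable unbounded cycle. For commutative spheres, lower bounds go back to Douglas and Voiculescu \cite{DV}. The exponent four for the Heisenberg group appears in Bernier's work \cite{Be} on quasicentral approximate units in the regular representation. Part (c), by contrast, applies to all representations and to bounded Fredholm modules. We know of no earlier determination of the optimal exponent for a sphere with nonconstant $\lambda$.

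Several ideas in the proofs are borrowed. Giving weight two to the directions in which $\lambda$ varies follows Connes and Moscovici \cite{CoMo}. Joining an asymptotic family of operators by a shift is in the spirit of Manuilov and Thomsen \cite{MT}, and spectral triples built as sums over scales appear in \cite{CI}. The lower bound is an operator version of Gromov's scaling arguments on Carnot spaces \cite{Gr}, and it uses Exel's soft torus \cite{Ex}.

Sections 3--5 prove (a), Section 6 proves (b), and Section 7 proves (c).

\section{Preliminaries}

Fix $M$ as in the theorem, with an invariant metric, and put $m=d-n$. We write $\T^n=\R^n/\Z^n$. A function has \emph{weight} $k\in\Z^n$ if $f(t\cdot x)=e^{2\pi ik\cdot t}f(x)$, and similarly for forms and sections. A smooth function is a sum of homogeneous components, whose $C^p$-norms decay rapidly in $k$.

The action lifts to an action of $\R^n$ on the spinor bundle $\Sigma$, in which $\Z^n$ acts by a character. Dividing by an extension of that character, we obtain an action of $\T^n$ which preserves Clifford multiplication and the connection. Thus $H=L^2(M,\Sigma)$ is the sum of its weight spaces $H_l$. Let $P=(P_1,\dots,P_n)$ act on $H_l$ by $l$, and let $D_M$ be the Dirac operator.

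\subsection{Dynamical twists}

A \emph{dynamical twist} is a family $\lambda=(\lambda_{ij})_{i<j}$ of smooth invariant functions $M\to U(1)$. We put
\[
\beta(k,l)=\prod_{i<j}\lambda_{ij}^{k_il_j},\qquad
J=\Big(\frac{\dd\lambda_{ij}}{2\pi i\,\lambda_{ij}}\Big)_{i<j}:TM\to\R^{n(n-1)/2}.
\]
The \emph{rank} $r$ of the twist is the maximal rank of $J$. Note that $J$ vanishes on vectors tangent to the orbits.

The algebra $C^\infty(M_\lambda)$ is the space $C^\infty(M)$ with
\[
f*g=\beta(k,l)fg,\qquad f^*=\beta(k,k)\bar f
\]
for $f,g$ of weights $k,l$. Each $z\in M$ gives a representation on $\ell^2(\Z^n)$, and there is also a representation on $H$:
\[
\pi_z(f)\delta_l=(\beta(k,l)f)(z)\,\delta_{l+k},\qquad
L(f)\xi=\beta(k,l)f\xi\quad(\xi\in H_l).
\]
We define $C(M_\lambda)$ as the completion in the norm $\sup_z\|\pi_z(f)\|$. The isometry $\xi\mapsto(\xi_l(z))_{l,z}$ intertwines $L$ with a direct integral of multiples of the $\pi_z$, so $L$ extends to $C(M_\lambda)$.

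\begin{example}[The Heisenberg group]
Let $\T^2$ act on the first two coordinates of $M=\T^3$, and let $\lambda_{12}=W$ be the third unitary coordinate. Then $C(M_\lambda)$ is the $C^*$-algebra of the discrete Heisenberg group, $UV=WVU$, and $Q=4$.
\end{example}

\begin{example}[The spheres]
Let $n\geq2$, and let $\T^n$ act in the usual way on $S^{2n}\subset\C^n\times\R$ or on its equator $S^{2n-1}=\{t=0\}$. The coordinates satisfy
\[
z_iz_j=\lambda_{ij}z_jz_i,\qquad z_i^*z_j=\bar\lambda_{ij}z_jz_i^*\quad(i<j),\qquad
\sum_jz_j^*z_j+t^2=1.
\]
Every rank $0\leq r\leq\min(m,n(n-1)/2)$ occurs. The spheres of \cite{Si} have $d=4$ and $\lambda_{12}=\lambda(t)$, so $Q=5$ unless $\lambda$ is constant.
\end{example}

\subsection{$K$-cycles}

A \emph{$K$-cycle} over a separable $C^*$-algebra is a representation, not necessarily unital, together with a bounded self-adjoint Fredholm operator $F$ having compact commutators with it. When $d$ is even, the space is graded, the representation is even and $F$ is odd. The operator $\sign F$ defines a class in $K$-homology, and hence an index map on $K_d$. We write $\succeq$ for inequality modulo compact operators. We use two standard forms of homotopy invariance \cite{Bl}.
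\begin{enumerate}
\item[(H1)] Let $F_\tau$ and $\pi_\tau(a)$ be bounded, $*$-strongly continuous families. Suppose that $[F_\tau,\pi_\tau(a)]$ and $K_\tau$ are norm-continuous families of compact operators, and that $F_\tau^2\geq c-K_\tau$ with $c>0$. Then the class does not depend on $\tau$.
\item[(H2)] Two $K$-cycles with the same representation have the same class if $F_0^2,F_1^2\succeq c>0$ and $F_0F_1+F_1F_0\succeq-c$. Indeed, the square of any convex combination is then $\succeq c/4$.
\end{enumerate}

Let $\CJ_Q$ be the Banach ideal of operators with $\mu_k=o(k^{-1/Q})$. It contains $\mathcal L^Q$. If a spectral triple has invertible $D$, then
\[
[\sign D,a]=-\frac1\pi\int_\R(D+it)^{-1}[D,a](D+it)^{-1}\,\dd t .
\]
By Cauchy--Schwarz this is $|D|^{-1/2}X|D|^{-1/2}$ with $\|X\|\leq\|[D,a]\|$. Hence, as in \cite{SWW},
\begin{equation}\label{sww}
\mu_{2k}([\sign D,a])\leq\|[D,a]\|\,\mu_k(D^{-1}).
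\end{equation}
A kernel of $D$ contributes only terms of finite rank. So the second statement of Theorem \ref{main}(c) follows from the first, and (b) shows that $o$ cannot be replaced by $O$ in either.

\section{Instanton bundles over $S^d_\lambda$}

Suppose that $\lambda=e^{2\pi i\theta}$ with $\theta$ smooth, real and invariant. This always holds on a sphere, which is simply connected. Let $\mathcal B$ be the $C^*$-algebra of $M\times[0,1]$ with the twist $e^{2\pi i\tau\theta}$. Its fibres at $\tau=0$ and $\tau=1$ are $C(M)$ and $C(M_\lambda)$. The next argument is known in related settings; see \cite{Ya,ENO}.

\begin{proposition}\label{ktheory}
Evaluation at any $\tau$ is an isomorphism on $K$-theory. In particular $K_*(C(M_\lambda))\cong K^*(M)$.
\end{proposition}
\begin{proof}
The crossed product $C(M_\lambda)\rtimes\T^n$ is the closure of the finite matrices $\sum e_{kl}\ts f_{kl}$, where $f_{kl}$ is a continuous function of weight $k-l$. The map
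\[
e_{kl}\ts f\mapsto e_{kl}\ts\beta(k-l,l)f
\]
is a $*$-isomorphism from each finite corner onto the corresponding corner of $C(M)\rtimes\T^n$. The same formula gives
$\mathcal B\rtimes\T^n\cong C[0,1]\ts(C(M)\rtimes\T^n)$, compatibly with the evaluations. Thus evaluation induces a $K$-isomorphism between the crossed products by $\T^n$. This map is equivariant for the dual actions of $\Z^n$. Applying the Pimsner--Voiculescu sequence and the five lemma $n$ times, and then Takai duality, proves the claim.
\end{proof}

On a sphere we use the twisted Clifford generators of \cite{CoDV}, now with central entries. In $M_2(\C)^{\ts n}\ts C^\infty(S^d_\lambda)$ put
\[
\Gamma_0=\diag(1,-1)^{\ts n},\qquad
\Gamma_j=\bigotimes_{i<j}\diag(1,-\bar\lambda_{ij})\ts
\begin{pmatrix}0&1\\0&0\end{pmatrix}\ts1^{\ts(n-j)}.
\]
For $1\leq i<j$ we have $\Gamma_i\Gamma_j=-\bar\lambda_{ij}\Gamma_j\Gamma_i$ and $\Gamma_i^*\Gamma_j=-\lambda_{ij}\Gamma_j\Gamma_i^*$. Therefore the terms of
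\[
\Xi=t\Gamma_0+\sum_j(\Gamma_jz_j+\Gamma_j^*z_j^*)
\]
anticommute. Their squares are $t^2$ and $z_j^*z_j$, so $\Xi^2=1$.

For even $d$ let $e=(1+\Xi)/2$ and $\mathbf b=[e]-2^{n-1}[1]$. When $d=4$, this is the projector of \cite{Si}, up to the order of the basis. For odd $d$, let $u$ be the unitary off-diagonal block of $\Xi$ with respect to $\Gamma_0$, and let $\mathbf b=[u]$. These formulas make sense over $\mathcal B$ and give the Bott generator at $\tau=0$. Hence
\begin{equation}\label{kspheres}
K_0(C(S^{2n}_\lambda))=\Z[1]\oplus\Z\mathbf b,\qquad
K_1(C(S^{2n-1}_\lambda))=\Z\mathbf b .
\end{equation}

\section{The differential calculus on $M_\lambda$}

Define $t_l(x)\in\T^n$ by $e^{2\pi ik\cdot t_l(x)}=\beta(k,l)(x)$ for all $k$, and put $\Psi_l(x)=t_l(x)\cdot x$. These maps commute with $\T^n$ and satisfy $\Psi_l\Psi_{l'}=\Psi_{l+l'}$. They preserve orientation, since they translate each orbit. For forms $\alpha,\omega$, with $\omega$ of weight $l$, set
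\[
\alpha*\omega=\Psi_l^*\alpha\wedge\omega .
\]
The derivatives of $\Psi_l$ grow polynomially in $l$, so this extends to all smooth forms. On functions it is the product of $C^\infty(M_\lambda)$.

\begin{proposition}\label{cycle}
The forms on $M$, with the product $*$, the de Rham differential and $\int_M$, are a $d$-dimensional cycle over $C^\infty(M_\lambda)$.
\end{proposition}
\begin{proof}
If $\omega,\omega'$ have weights $l,l'$, both bracketings of $\alpha*\omega*\omega'$ equal $\Psi_{l+l'}^*\alpha\wedge\Psi_{l'}^*\omega\wedge\omega'$. The Leibniz rule holds because pull-backs commute with $\dd$, and the integral is closed by Stokes' theorem. The integrals of $\alpha*\omega$ and $\omega*\alpha$ vanish unless the component of $\alpha$ of weight $-l$ contributes. For $\alpha$ of that weight,
\[
\int\Psi_l^*\alpha\wedge\omega=\int\alpha\wedge\Psi_{-l}^*\omega
=(-1)^{|\alpha||\omega|}\int\omega*\alpha.\qedhere
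\]
\end{proof}

\subsection{The Chern character}

\begin{corollary}\label{chern}
On any dynamical sphere, $\int\Tr(e(\dd e)^d)$ for even $d$, and $\int\Tr((u^{-1}\dd u)^d)$ for odd $d$, have their classical values. In particular
\[
\frac1{n!}\Big(\frac i{2\pi}\Big)^n\int_{S^{2n}}\Tr(e(\dd e)^{2n})=\pm1,
\]
with the sign fixed by the orientation.
\end{corollary}
\begin{proof}
Use the same calculus on $S^d\times[0,1]$, where the integral still vanishes on graded commutators. For even $d$, the differential of the integrand is the trace of $(\dd e)^{d+1}=\frac12[\Xi,\Xi(\dd e)^{d+1}]$. For odd $d$ it is the trace of $-\frac12[\omega,\omega^d]$, where $\omega=u^{-1}\dd u$. By Stokes' theorem the integrals at the two ends agree.
\end{proof}

\section{The fundamental class of $M_\lambda$}

At energy $s$ we shall use a Dirac type operator for the metric $|v|^2+s^2|Jv|^2$. Let $c$ be self-adjoint Clifford multiplication and $(e_i)$ a local orthonormal frame. For a symmetric endomorphism $b$ of $TM$, let $D[b]$ be the formally self-adjoint part of $-i\sum c(e_i)\nabla_{be_i}$. The two operators differ by an endomorphism bounded by $C|\nabla b|$. For $s\geq1$ put
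\begin{gather*}
b_s=(1+s^2J^*J)^{-1/2},\qquad X_s=b_s\nabla,\qquad B_s=s^{-1}D[b_s],\\
\rho_s=(B_s+i)^{-1}=g_s-ih_s,\qquad h_s=(1+B_s^2)^{-1},\qquad g_s=B_sh_s .
\end{gather*}
Each $B_s$ is elliptic and invariant. In particular $\rho_s$ is compact and preserves weights.

\begin{lemma}\label{est}
There is a constant $C$, independent of $s$, such that:
\begin{enumerate}
\item[(i)] $\|X_s\xi\|+\||P|\xi\|\leq Cs(\|B_s\xi\|+\|\xi\|)$;
\item[(ii)] $\|s\,\partial_s\rho_s\|\leq C$;
\item[(iii)] $\|[\rho_s,L(f)]\|\leq C(1+|k|)\|f\|_{C^1}/s$ for $f$ of weight $k$.
\end{enumerate}
Part (iii) also holds if $L$ is formed with another twist, defined near the support of $f$, whose logarithmic derivative is $\kappa J$ with $0\leq\kappa\leq1$. The constant is uniform when $J$ is replaced by $\tau J$, $0\leq\tau\leq1$.
\end{lemma}
\begin{proof}
Put $a=b_s^{-1}$ and differentiate $a^2=1+s^2J^*J$ in a unit direction. In an eigenbasis of $a$ at the given point,
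\[
(a_i+a_j)\dot a_{ij}=s^2\big(\langle\dot Je_i,Je_j\rangle+\langle Je_i,\dot Je_j\rangle\big).
\]
Since $s|Je_i|\leq a_i$, we get $|\dot a|\leq Cs$. Thus
\begin{equation}\label{db}
|\nabla b_s|\leq|b_s^{-1}\nabla b_s|\leq Cs .
\end{equation}
For a fixed smooth frame, the fields $v_i=b_se_i$ therefore satisfy $\operatorname{div}v_i=O(s)$ and $b_s^{-1}[v_i,v_j]=O(s)$. Write $D^0=-i\sum c(e_i)\nabla_{v_i}$, so that $(D^0)^*=D^0+O(s)$. Expanding the product and using the Clifford relations gives
\[
(D^0)^*D^0=X_s^*X_s+O(s)X_s+O(1),
\]
where the $O$-terms are bundle maps. Hence $\|X_s\xi\|\leq C(\|D^0\xi\|+s\|\xi\|)$. Up to an endomorphism, $2\pi iP_j$ is the covariant derivative along a Killing field tangent to the orbits. Such a field is fixed by $b_s$, so $\|P_j\xi\|\leq C(\|X_s\xi\|+\|\xi\|)$. This proves (i).

Next, $s\partial_sb_s=b_s^3-b_s$, so $s\partial_sB_s=-B_s+s^{-1}D[b_s^3-b_s]$. By \eqref{db} and (i), this operator is uniformly bounded relative to $B_s$. The resolvent identity gives (ii).

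On $H_l$ the operator $L(f)$ is multiplication by $\beta(k,l)f$. Since $\|b_sJ^*\|\leq1/s$,
\[
\|[D[b_s],L(f)]\xi\|\leq\|\dd f\|_\infty\|\xi\|+2\pi|k|\,\|f\|_\infty\,s^{-1}\||P|\xi\| .
\]
Now (iii) follows from (i) and $[\rho_s,L(f)]=-\rho_s[B_s,L(f)]\rho_s$. The same estimates prove the last two assertions.
\end{proof}

Fix a small $\eta>0$ and put $s_j=(1+\eta)^j$, $j\geq0$. From now on $O(\eta)$ denotes an operator of norm at most $C\eta$, with $C$ independent of $\eta$. On $\ell^2(\N)\ts H$ let $S$ be the unilateral shift, and put $g=\bigoplus g_{s_j}$ and $h=\bigoplus h_{s_j}$. On two copies $\CH$ of this space define
\[
\CF=\begin{pmatrix}g&W\\W^*&-g\end{pmatrix},\qquad W=1-h-Sh,\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The algebra acts diagonally by $L$. For even $d$ the grading is $\gamma\oplus-\gamma$, where $\gamma$ is the spinor grading.

\begin{proposition}\label{fund}
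For small $\eta$, the operator $\CF$ is a $K$-cycle over $C(M_\lambda)$, and $\CF^2\succeq\frac14-C\eta$.
\end{proposition}
\begin{proof}
The operator $\CF-\sigma$ is block tridiagonal with compact blocks. By Lemma \ref{est}(iii), their commutators with a smooth element have norm $O(1/s_j)$. So the commutators with $\CF$ are compact.

By Lemma \ref{est}(ii), $[S,g]$ and $[S,h]$ are $O(\eta)$. Hence the off-diagonal entries of $\CF^2$ are $O(\eta)$. Also $g^2=h(1-h)\leq\frac14$, so
\begin{equation}\label{cross}
(1-h)Sh=gSg+O(\eta),\qquad Sh(1-h)=gSg+O(\eta),
\end{equation}
and $\re(gSg)\leq g^2$. Finally $Sh^2S^*=h^2+O(\eta)$, apart from a compact block at $j=0$. Both diagonal entries of $\CF^2$ are therefore
\[
\succeq g^2+(1-h)^2+h^2-2g^2-C\eta=1-3g^2-C\eta\geq\tfrac14-C\eta.\qedhere
\]
\end{proof}

We define $[M_\lambda]$ to be the class of $\CF$. If $\eta$, the metric or the twist varies along a path, each block of a commutator varies norm-continuously, because $\rho_s$ is compact. The blocks also tend to zero uniformly. So (H1) applies, and in particular the class is independent of the small parameter $\eta$ and of the metric.

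\begin{lemma}\label{classical}
If $\lambda$ is constant, then $[M_\lambda]=[D_M]$. For any $\lambda$, the operator $\CF$ with the undeformed action of $C(M)$ represents $[D_M]$.
\end{lemma}
\begin{proof}
For constant $\lambda$ we have $B_s=D_M/s$, and $[D_M,L(f)]$ is bounded. Put
\[
\hat g=\bigoplus B_{s_j}(1+B_{s_j}^2)^{-1/2},\qquad
\CF_1=\begin{pmatrix}\hat g&-Sh\\-hS^*&-\hat g\end{pmatrix}.
\]
The commutator of the $j$th block of $\hat g$ with $L(f)$ is compact, of norm $O(1/s_j)$. Moreover $[S,\hat g]=O(\eta)$, $\hat g^2+h^2\geq\frac34$ and $g\hat g\geq g^2$. Using \eqref{cross} we get $\CF_1^2\succeq\frac34-C\eta$ and $\CF\CF_1+\CF_1\CF\geq-C\eta$. By (H2), $\CF_1$ is equivalent to $\CF$.

The block $j=0$ of the first copy is a direct summand of $\CF_1$, and it represents $[D_M]$. After an identification by $S$, the complementary summand is
\[
\begin{pmatrix}\hat g&-h\\-h&-\hat g\end{pmatrix}+O(\eta).
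\]
By (H2) it is equivalent to $-\sigma$, which is degenerate. This proves the first claim. For the second, replace $J$ by $\tau J$ in the definition of $\CF$ and let $\tau$ decrease to $0$, using Lemma \ref{est}(iii) with $\kappa=0$.
\end{proof}

If $\lambda=e^{2\pi i\theta}$, then $\CF$ and the representations for the twists $e^{2\pi i\tau\theta}$ form a homotopy of $K$-cycles over $\mathcal B$. Together with Propositions \ref{ktheory} and \ref{cycle} and Lemma \ref{classical}, this proves Theorem \ref{main}(a).

\section{A spectral triple over $M_\lambda$}

If $r=0$, part (b) of the theorem holds with $D=D_M$, by Lemma \ref{classical}. We assume $r\geq1$. The plan is to replace the $j$th copy of $H$ by a sum of about $s_j^{m+r}$ representations $\pi_z$.

Choose a smooth isometric embedding of $\Sigma$ in a trivial bundle $M\times\C^p$, graded if $d$ is even. It need not be equivariant.

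\begin{lemma}\label{sample}
For every $s\geq1$ there are at most $C_\eta s^{m+r}$ points $z_c\in M$ and a contraction
\[
V_s:H\to\CK_s=\bigoplus_c\ell^2(\Z^n)\ts\C^p
\]
with the following properties, where $\pi_s=\bigoplus_c\pi_{z_c}\ts1$:
\begin{enumerate}
\item[(i)] the range of $V_s$ contains only weights $|l|\leq s/\eta$;
\item[(ii)] $\|(1-V_s^*V_s)^{1/2}\rho_s\|\leq C\eta$;
\item[(iii)] $\|V_sL(f)-\pi_s(f)V_s\|\leq C_{\eta,f}/s$ for smooth $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Parametrizing the orbits.} There are finitely many smooth maps $\varphi:[0,1]^m\to M$, each with a weight $w(y)=y_1\cdots y_a$ and a bounded function $\psi\geq0$, such that every continuous invariant $f\geq0$ satisfies
\begin{equation}\label{orbits}
\int_Mf=\sum_\varphi\int(f\circ\varphi)\,\psi w\,\dd y,\qquad
\int(f\circ\varphi)\,w\,\dd y\leq C\int_Mf .
\end{equation}
To see this, use the slice theorem. The normal space of an orbit is $\C^a\oplus\R^b$, and the identity component $T_0$ of the stabilizer acts on it as a subtorus of $\T^a$. This action is faithful, since the action on $M$ is effective. Choose a complementary subtorus $T_1\subset\T^a$. In a product of a small polydisc and a cube, parametrize the $T_0$-orbits by the $a$ radii, the angles in $T_1$ and the $b$ real coordinates. There are $2a+b-\dim T_0=m$ parameters. The volume of the tube around the orbit corresponds to a measure comparable to $w\,\dd y$, where $w$ is the product of the radii. An invariant partition of unity gives \eqref{orbits}.

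\emph{The cells.} For each $\varphi$, cut $[0,1]^m$ into cubes of side between $\eta/2s$ and $\eta/s$. On one cube, let $A$ be the value of $J\circ\dd\varphi$ at the centre. Its rank is at most $r$, so the image of the cube under $A$ is covered by at most $Cs^r$ disjoint half-open cubes of side $\eta/s^2$. Their preimages are convex, and we call them cells. There are at most $C_\eta s^{m+r}$ cells in all. On each cube $J\circ\dd\varphi=A+O(\eta/s)$. Thus, for $y$ in a cell $c$ and $v\in c-c$,
\begin{equation}\label{cell}
|v|\leq C\eta/s,\qquad |J\,\dd\varphi_y(v)|\leq C\eta/s^2,\qquad
|b_s^{-1}\dd\varphi_y(v)|\leq C\eta/s .
\end{equation}

For a smooth vector-valued function $\zeta$ on a cell we have
\begin{equation}\label{poincare}
\min_{\zeta_0}\int_c|\zeta-\zeta_0|^2w\leq C\int_c\sup_{v\in c-c}|\dd\zeta(v)|^2w .
\end{equation}
Indeed, the left side equals $(2\int_cw)^{-1}\iint|\zeta(y)-\zeta(y')|^2w(y)w(y')$. Estimate the difference along the segment $y_t=(1-t)y+ty'$. For $t\leq\frac12$ we have $w(y)\leq2^mw(y_t)$, and the substitution $y\mapsto y_t$ costs at most another factor $2^m$. The case $t\geq\frac12$ is symmetric.

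\emph{The operator.} Let $\omega_c$ be the restriction of $\psi w\,\dd y$ to $c$. Discard the cells of measure zero, and choose $z_c\in\varphi(c)$. For smooth $\xi\in H_l$ put
\[
V^0\xi=\Big(\delta_l\ts\omega_c(c)^{-1/2}\int_c\xi\circ\varphi\,\dd\omega_c\Big)_c .
\]
The functions $|\xi|^2$ and $|X_s\xi|^2$ are invariant. By \eqref{orbits}, $\|\xi\|^2-\|V^0\xi\|^2$ is the sum over $c$ of $\min_{\zeta_0}\int_c|\xi\circ\varphi-\zeta_0|^2\dd\omega_c$. So \eqref{orbits}--\eqref{poincare} give
\[
0\leq\|\xi\|^2-\|V^0\xi\|^2\leq C\eta^2s^{-2}(\|X_s\xi\|^2+\|\xi\|^2).
\]
Let $\chi$ be the piecewise linear function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Set $V_s=V^0\chi(\eta|P|/s)$. Then (i) holds. The cutoff adds at most $4\eta^2s^{-2}\||P|\xi\|^2$ to the loss of squared norm, so (ii) follows from Lemma \ref{est}(i).

If $f$ has weight $k$, its commutator with the cutoff has norm at most $2\eta|k|\,\|f\|_\infty/s$. For $|l|\leq s/\eta$, \eqref{cell} bounds the oscillation of $\beta(k,l)f$ on $\varphi(c)$ by $C(1+|k|)\|f\|_{C^1}/s$. By Cauchy--Schwarz this also bounds $V^0L(f)-\pi_s(f)V^0$ on $H_l$. Different $l$ have orthogonal images. Summing over $k$ proves (iii).
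\end{proof}

Let $\CK$ be two copies of $\bigoplus_j\CK_{s_j}$, graded like $\CH$, with the representation $\pi=\bigoplus\pi_{s_j}$. This representation is faithful, because the orbits of the points $z_c$ are dense and $\|\pi_z(a)\|$ is invariant and lower semicontinuous in $z$. Put
\[
V=\bigoplus V_{s_j}:\CH\to\CK,\qquad E=\CF-\sigma,\qquad \CF'=\sigma+VEV^* .
\]

\begin{lemma}\label{transplant}
For small $\eta$, the operator $\CF'$ represents $[M_\lambda]$, and $\CF'^2\succeq\frac14-C\eta$.
\end{lemma}
\begin{proof}
Define $V_\tau=(\cos\tau,\ \sin\tau\,V):\CH\to\CH\oplus\CK$ and $\CF_\tau=\sigma+V_\tau EV_\tau^*$. This path joins $\CF\oplus\sigma$ to $\sigma\oplus\CF'$. Its commutators are compact by Lemmas \ref{est}(iii) and \ref{sample}(iii).

Lemma \ref{sample}(ii) and $Sh=hS+O(\eta)$ give $(1-V^*V)^{1/2}E=O(\eta)$. The contraction $V_\tau$ intertwines the two operators $\sigma$, so
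\[
\CF_\tau^2=1+V_\tau\big(\CF^2-1-\sin^2\tau\,E(1-V^*V)E\big)V_\tau^*
\succeq\tfrac14-C\eta .
\]
Thus the path consists of $K$-cycles, and $\sigma$ is degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $G$ act by $\max(s_j/\eta,|l|)$ on the weight $l$ part of $\CK_{s_j}$. For $f$ of weight $k$ we have $\|[G,\pi(f)]\|\leq|k|\,\|f\|_\infty$. Hence smooth elements preserve $\Dom G$ and have bounded commutators with $G$. The number of eigenvalues of $G$ not exceeding $\Lambda$ is at most
\[
C_\eta\sum_{s_j\leq\eta\Lambda}s_j^{m+r}\Lambda^n\leq C'_\eta\Lambda^Q .
\]

Let $\mathbf s=\bigoplus s_j$ on $\CH$. Lemma \ref{sample}(i) gives $GV=V\mathbf s/\eta$. On $\Dom G$ define the symmetric operator
\[
D=G^{1/2}\CF'G^{1/2}=\sigma G+\eta^{-1}V\mathbf s^{1/2}E\,\mathbf s^{1/2}V^* .
\]
The second term is block tridiagonal. Its blocks have bounded commutators with each smooth element, uniformly in $j$, by Lemmas \ref{est}(iii) and \ref{sample}(iii). So $[D,\pi(f)]$ is bounded.

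Since $\mathbf s^{1/2}S\mathbf s^{-1/2}=(1+\eta)^{1/2}S$, we have $D=\CF''G$ with
\[
\CF''=G^{1/2}\CF'G^{-1/2}=\CF'+O(\eta).
\]
For small $\eta$, the operators $\CF''\pm iG^{-1}$ are therefore Fredholm of index zero. They are injective because $D$ is symmetric, so they are invertible. Hence $D$ is self-adjoint, and
\[
(D+i)^{-1}=G^{-1}(\CF''+iG^{-1})^{-1}
\]
has singular values $O(k^{-1/Q})$.

It remains to identify the class, which we do by a positivity argument as in \cite{Ku}. For small $\eta$ we have $\re(\CF'\CF'')\geq\frac18-K$, with $K$ compact and positive. Compactness gives $K\leq\frac18+C'G^{-1}$ for some $C'$. Therefore, for $\xi\in\Dom G$,
\[
\re\langle D\xi,\CF'\xi\rangle=\re\langle\CF'G^{1/2}\xi,\CF''G^{1/2}\xi\rangle\geq-C'\|\xi\|^2 .
\]
Put $R_t=(D^2+1+t^2)^{-1}$. Applying this inequality to $R_t\xi$ and to $DR_t\xi$ gives $\re(DR_t\CF')\geq-C'R_t$. Integration against $\frac2\pi\dd t$ over $t>0$ yields
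\[
\re\big(D(1+D^2)^{-1/2}\CF'\big)\geq-C'(1+D^2)^{-1/2}.
\]
The right side is compact. By (H2) and Lemma \ref{transplant}, $D$ represents $[M_\lambda]$.
\end{proof}

\section{The lower bound on the dimension}

The free orbits form a dense open set, so one of them lies in the open set where $J$ has rank $r$. It has an invariant neighbourhood $\mathcal U=\T^n\times B$, with $B$ an open cube in $\R^m$, on which $\lambda_{ij}=e^{2\pi i\theta_{ij}}$. By the constant rank theorem we can choose coordinates $y=(y',y'')\in\R^r\times\R^{m-r}$ on $B$ such that each coordinate of $y'$ is one of the $\theta_{ij}$, and all the $\theta_{ij}$ are Lipschitz functions of $y'$ alone.

Let $A_{\mathcal U}\subset C(M_\lambda)$ be the ideal generated by $C_c^\infty(\mathcal U)$. The unitary coordinates $u_1,\dots,u_n$ of $\T^n$ and the functions $y_a$ are multipliers of this ideal. The $y_a$ are central, and $u_iu_j=\lambda_{ij}u_ju_i$. Fix $\chi\in C_c^\infty(B)$ with $0\leq\chi\leq1$ and $\chi=1$ on a smaller cube $B'$.

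Theorem \ref{main}(c) follows from a local statement.

\begin{proposition}\label{lower}
The index map of $[M_\lambda]$ is nonzero on $K_d(A_{\mathcal U})$. If the commutators of a $K$-cycle $F$ with $\chi$, $\chi u_j$ and $\chi y_a$ belong to $\CJ_Q$, then the index map of $F$ on $K_d(A_{\mathcal U})$ is not a nonzero multiple of it.
\end{proposition}

We prove this by constructing classes whose index is of order $N^Q$ but whose commutators have only $o(N^Q)$ large singular values.

\subsection{The test classes}

Let $I=(-\frac14,\frac14)^m$. Represent the Bott class of a small ball in $\T^n\times I$ by a smooth matrix function $Z=Z^*=Z^{-1}$, equal to a constant $Z_\infty$ outside the ball. For even $d$, the class is the difference of the positive spectral projections of $Z$ and $Z_\infty$. For odd $d$, the matrix $Z$ is off-diagonal, and the class is given by an off-diagonal block. After approximating by a trigonometric polynomial, we may assume instead that
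\begin{equation}\label{Z}
Z=Z_\infty+\re\sum_{|k|\leq k_0}\phi_k(Y)\,v_1^{k_1}\cdots v_n^{k_n},\qquad |Z|\geq\tfrac12 .
\end{equation}
Here $v_j$ are the unitary coordinates of $\T^n$, and $\phi_k$ are smooth matrix functions with compact support in $I$.

There is an $\varepsilon>0$ such that \eqref{Z} satisfies $|Z|\geq\frac14$ for all $Y$ and all unitary operators $v_j$ with $\|[v_i,v_j]\|\leq\varepsilon$. Otherwise a sequence of counterexamples, taken modulo null sequences, would give commuting unitaries that violate $|Z|\geq\frac12$. Let $\CC$ be the tensor product of $C_0(I)$ with the universal $C^*$-algebra of such unitaries. Then $Z$ defines a class $\zeta\in K_d(\CC)$.

For a large integer $N$ put
\[
Y=(RN^2y',\,Ny''),
\]
where the constant $R$ is chosen below. A \emph{box} is a set $\{Y\in\nu+I\}$ with $\nu\in\Z^m$. At least $cN^{m+r}$ boxes lie in $B'$, where $c>0$ is independent of $N$.

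There is a $q_0$ with the following property: for any real numbers $x_{ij}$, there are positive integers $q_1,\dots,q_n\leq q_0$ such that each $q_iq_jx_{ij}$, $i<j$, is within $\varepsilon/20$ of an integer. Indeed, take $q_1=1$ and choose $q_2,q_3,\dots$ in turn by Dirichlet's simultaneous approximation theorem. Apply this to the values of $N^2\theta_{ij}$ at the centre of each box. Since $\theta$ depends only on $y'$, we can fix $R$ so that $q_0^2N^2\theta_{ij}$ varies by at most $\varepsilon/20$ on a box.

One tuple $(q_j)$ serves a fixed proportion of the boxes. Put $N_j=q_jN$. After decreasing $c$, we have a set $\CN$ of at least $cN^{m+r}$ boxes in $B'$, and integers $p^\nu_{ij}$, such that
\begin{equation}\label{near}
|N_iN_j\theta_{ij}-p^\nu_{ij}|\leq\varepsilon/10\quad\text{on the box }\nu\in\CN .
\end{equation}
The substitutions $Y\mapsto Y-\nu$, $v_j\mapsto u_j^{N_j}$ therefore define homomorphisms $\iota_\nu:\CC\to A_{\mathcal U}$ with orthogonal ranges. Let $\iota=\sum_{\nu\in\CN}\iota_\nu$ and $Z_N=\iota(Z)$.

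\begin{lemma}\label{index}
We have $|\langle[M_\lambda],\iota_*\zeta\rangle|=|\CN|\,N_1\cdots N_n\geq cN^Q$.
\end{lemma}
\begin{proof}
Fix $\nu$. We keep $\CF$ and deform the representation $L\circ\iota_\nu$ of $\CC$. Over the box, $v_i$ acts by
\[
u_i^{N_i}\exp\Big(2\pi iN_i\sum_{j>i}\theta_{ij}P_j\Big),
\]
where the first factor is ordinary multiplication. Replace $\theta_{ij}$ by $(1-\tau)\theta_{ij}+\tau p^\nu_{ij}/(N_iN_j)$. Condition \eqref{near} persists, so we obtain representations of $\CC$. They form a homotopy of $K$-cycles, by Lemma \ref{est}(iii) with $\kappa=1-\tau$ and (H1).

At $\tau=1$, the generator $v_i$ acts by $u_i^{N_i}w_i$, where
\[
w_i=\exp\Big(2\pi i\sum_{j>i}p^\nu_{ij}P_j/N_j\Big).
\]
These unitaries have finite order. They commute with each other, with $\CF$, with functions of $y$, and with every $u_j^{N_j}$. Contract each $w_i$ to $1$ within the algebra it generates.

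We arrive at the undeformed representation, in which $Z$ is the pull-back of \eqref{Z} under a covering of degree $N_1\cdots N_n$. Its class is the sum of the Bott classes of $N_1\cdots N_n$ equally oriented balls in $M$. The Dirac operator has index $\pm1$ on the Bott class of a ball. By Lemma \ref{classical}, the box contributes $\pm N_1\cdots N_n$, with a sign independent of $\nu$.
\end{proof}

\subsection{The commutators}

Let $F$ satisfy the hypothesis of Proposition \ref{lower}. We may assume $F^2=1$. Indeed, $0$ is isolated in or absent from the spectrum of $F$, so holomorphic functional calculus shows that $\sign F$ satisfies the hypothesis too. With $\Pi$ the projection onto the kernel, replace $F$ by
$\left(\begin{smallmatrix}\sign F&\Pi\\\Pi&-\sign F\end{smallmatrix}\right)$ and let the algebra act by zero on the second summand.

We use the Ky Fan norms
\[
\|X\|_N=N^{-Q}\sum_{k\leq N^Q}\mu_k(X).
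\]
Since $Q>1$, every fixed $X\in\CJ_Q$ satisfies $\|X\|_N=o(1/N)$.

\begin{lemma}\label{small}
We have $\|[F,\sign Z_N]\|_N\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
On the essential subspace of $A_{\mathcal U}$, the $u_j$ act as unitaries and the $y_a$ as bounded self-adjoint operators. On that subspace put $F_0=\chi F\chi$ and $\ell(x)=\|[F_0,x]\|_N$. This seminorm satisfies the Leibniz inequality. For $x=u_j$ or $x=y_a$,
\[
[F_0,x]=\chi[F,\chi x]-\chi x[F,\chi],
\]
so $\ell(x)=o(1/N)$. Consequently $\ell$ tends to zero uniformly on words of length $O(N)$ in the $u_j^{\pm1}$, and on $e^{ity_a}$ with $t=O(N)$.

The coordinates $y'$ satisfy a better bound. If $y_a=\theta_{ij}$, then
\[
e^{2\pi ipq\,y_a}=u_i^pu_j^qu_i^{-p}u_j^{-q}.
\]
Every integer $K\geq0$ has the form $p^2+p'$ with $0\leq p'\leq2p$. So $e^{2\pi iKy_a}$ is a word of length at most $8\sqrt K+2$. It follows that $\ell(e^{ity_a})\to0$ uniformly for $t=O(N^2)$. Combining the two bounds, and using subadditivity for large $\omega$, we obtain
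\begin{equation}\label{exp}
\ell(e^{i\omega\cdot Y})\leq\delta_N(1+|\omega|)\quad(\omega\in\R^m),\qquad\delta_N\to0 .
\end{equation}

Now let $\phi\in C_c^\infty(I)$, and put
\[
\Phi=\sum_{\nu\in\CN}\phi(Y-\nu),\qquad
\Phi_0=\sum_{\nu\in\Z^m}\phi(Y-\nu).
\]
Expanding $\Phi_0$ in a Fourier series and using \eqref{exp} gives $\ell(\Phi_0)\leq C\delta_N$. Let $\Pi_{\CN}$ be the spectral projection of $Y$ for $\CN+[-\frac12,\frac12)^m$. Then $\Phi=\Pi_{\CN}\Phi_0$, and
\begin{equation}\label{split}
[F_0,\Phi]=\Pi_{\CN}[F_0,\Phi_0]\Pi_{\CN}+(1-\Pi_{\CN})F_0\Phi-\Phi F_0(1-\Pi_{\CN}).
\end{equation}
Choose a Schwartz function $\alpha$ of integral one whose Fourier transform is supported in the ball of radius $\frac18$, and put
\[
F_1=\int\alpha(\omega)\,e^{i\omega\cdot Y}F_0e^{-i\omega\cdot Y}\,\dd\omega .
\]
By \eqref{exp}, $\|F_0-F_1\|_N\leq C\delta_N$. By Fourier inversion, $F_1$ has no matrix elements between spectral sets of $Y$ at distance at least $\frac14$. We may therefore replace $F_0$ by $F_0-F_1$ in the last two terms of \eqref{split}. This gives $\ell(\Phi)\leq C\delta_N$, with $C$ independent of $\CN$.

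The entries of $Z'=Z_N-Z_\infty$ are sums of a fixed number of products of such functions $\Phi$ with words of length $O(N)$. Thus $\ell(Z')\to0$. Since $\chi Z'=Z'=Z'\chi$,
\[
[F,Z_N]=[F_0,Z']+[F,\chi]Z'+Z'[F,\chi],
\]
and so $\|[F,Z_N]\|_N\to0$. Finally $\frac14\leq|Z_N|\leq C$, so the Cauchy integral for $\sign Z_N$ over a fixed contour proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
The first claim follows from Lemma \ref{index}. For the second, we show that $[F,\sign Z_N]$ has at least $|\langle F,\iota_*\zeta\rangle|$ singular values $\geq2$. The constant matrix $Z_\infty$ contributes no index, since $F$ is invertible and commutes with it.

For even $d$, put $e=(1+\sign Z_N)/2$. If $\xi=e\xi$ and $eF\xi=0$, then $\|[F,\sign Z_N]\xi\|=2\|\xi\|$. The dimension of the space of such $\xi$ bounds the absolute value of the index. For odd $d$, let $u$ be the off-diagonal block of $\sign Z_N$, and consider its compression to the range of $1+F$. On the kernel of this compression $\|[F,u]\xi\|=2\|\xi\|$, and on the cokernel the same holds for $u^*$. This proves the assertion in both cases.

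If the index map of $F$ were a nonzero multiple of that of $[M_\lambda]$, Lemma \ref{index} would give at least $cN^Q$ such singular values. Then $\|[F,\sign Z_N]\|_N\geq2\min(c,1)$ for all large $N$, contrary to Lemma \ref{small}.
\end{proof}

\subsection{The two examples}

In the examples it suffices to test the generators. If commuting self-adjoint operators have commutators with $F$ in $\CJ_Q$, then so do their smooth functions. This follows by Fourier inversion, because the ideal norm of $[F,e^{itx}]$ is at most $|t|$ times that of $[F,x]$.

\begin{corollary}\label{spheres}
Let $\lambda$ be a twist of rank $r$ on $S^d$. There is a spectral triple over $C^\infty(S^d_\lambda)$ with $\mu_k((D+i)^{-1})=O(k^{-1/(d+r)})$ and index $\pm1$ on $\mathbf b$. Every $K$-cycle whose commutators with $z_1,\dots,z_n,t$ belong to $\CJ_{d+r}$ has index zero on $\mathbf b$.
\end{corollary}
\begin{proof}
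The first claim is Theorem \ref{main}(a) and (b). For the second, take $u_j=z_j/|z_j|$ on $\mathcal U$. The functions $\chi$, $\chi y_a$ and $\chi/|z_j|$ are smooth functions of $z_1^*z_1,\dots,z_n^*z_n,t$, so the hypothesis of Proposition \ref{lower} holds.

By \eqref{kspheres}, the image of $K_d(A_{\mathcal U})$ lies in $\Z\mathbf b$; for even $d$ we use that evaluation at a pole annihilates $A_{\mathcal U}$. Hence the index map of $F$ on $K_d(A_{\mathcal U})$ is $\pm\langle F,\mathbf b\rangle$ times that of $[S^d_\lambda]$. This forces $\langle F,\mathbf b\rangle=0$.
\end{proof}

For the Heisenberg group, Hadfield \cite{Ha} shows that the odd $K$-homology is $\Z^3$. He gives a basis in which two elements, $\mathbf z_1$ and $\mathbf z_1'$, are pulled back from the quotient $W=1$.

\begin{corollary}
An odd $K$-cycle over the $C^*$-algebra of the discrete Heisenberg group with $[F,U],[F,V]\in\CJ_4$ has its class in $\Z\mathbf z_1\oplus\Z\mathbf z_1'$. The exponent $4$ is optimal.
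\end{corollary}
\begin{proof}
Choose $\mathcal U$ disjoint from $\{W=1\}$. Then $\mathbf z_1$ and $\mathbf z_1'$ vanish on $K_1(A_{\mathcal U})$, while $[M_\lambda]$ does not. If the third coordinate of $[F]$ were nonzero, a direct sum of copies of $F$ would restrict to a nonzero multiple of $[M_\lambda]$ there. This contradicts Proposition \ref{lower}, since $\chi$ and $\chi y_1$ are smooth functions of $W=UVU^*V^*$. Optimality follows from Theorem \ref{main}(b) and \eqref{sww}.
\end{proof}

\section{Conclusions}

A dynamical twist leaves the dimension of the differential cycle unchanged, and on a sphere it also preserves the $K$-theory and the instanton number. It raises the dimension of the fundamental $K$-cycle by the rank of the twist. Thus the only spheres of \cite{Si} on which a four-dimensional spectral triple detects the instanton charge are those of Connes and Landi. On all the others, the Chern--Connes pairing of \cite{Si} is, with the appropriate orientation, the index of a five-dimensional triple.

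We do not claim that the triples of Section 6 are regular or have a real structure. The lower bound concerns the natural smooth algebra, or its generators in the examples, and we have not considered other dense subalgebras. On a general manifold, the optimal exponents of classes other than the multiples of $[M_\lambda]$ remain to be determined.

\end{document}
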